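\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\hz}{\widehat{\zz}}
\newcommand{\Prm}{\mathrm{Pr}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title[The group $\mathbb{Z}$ with predicates for thin random sets]{The additive group of $\mathbb{Z}$ with predicates for thin random sets of integers and of primes}
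\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A\subseteq\zz$ contain each $n$ independently with probability $|n|^{-\alpha}\ell(|n|)$, where $0<\alpha<1$ and $\ell$ is slowly varying. We show that the theory of $(\zz;+,A)$ is almost surely strictly stable if $\alpha$ is irrational. If $\alpha$ is rational, the theory is superstable or interprets arithmetic, according to a series test on $\ell$. For $\alpha>1/2$ we obtain stable expansions by random sets of primes of growth $N^{1-\alpha}$, with no number-theoretic conjecture. Conversely, a set definable in any stable expansion of $(\zz;+)$ is periodic up to an error with a power saving, and our examples show that the saving can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Kaplan and Shelah \cite{KS} deduced from Dickson's conjecture that the theory of $(\zz;\Prm)$ is decidable and supersimple of rank $1$. Here $\zz$ is the additive group with the constant $1$ and negation, and $\Prm$ consists of the primes and their negatives. Bhardwaj and Tran \cite{BT} reached the same conclusions unconditionally for the set $\SF$ of square-free integers. Both proofs rest on the set containing every additive pattern that congruences permit, a property which also makes the theories unstable. With the ordering added, both theories are undecidable; see \cite{BT} and, for the primes, \cite{Nie}. Bhardwaj and Tran asked in what sense most sets of integers are random enough to be tame. They also asked about the set $\Prm_2=\{\pm pp' : p,p'\text{ prime}\}$.

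\medskip\noindent For a set produced by tossing a fair coin the first question is easy: all patterns occur, and one gets a generic predicate in the sense of \cite{CP}. Many sets in additive number theory are far thinner, and the usual model for them is that of Erd\H os and R\'enyi \cite{ER}. Given $w:\zz\to[0,1]$, let $A_w$ be the random set which contains each $n$ with probability $w(n)$, independently. We answer the question for every regularly varying density with exponent in $(0,1)$. A theory is \emph{near model complete} if every formula is equivalent to a boolean combination of existential formulas.

\begin{thm}\label{random}
Suppose $0<\alpha<1$, $\ell$ is slowly varying, and $w(n)\asymp|n|^{-\alpha}\ell(|n|)$ as $|n|\to\infty$. Then almost surely the theory of $(\zz;A_w)$
\begin{enumerate}
\item[(i)] is near model complete, stable, and not superstable, if $\alpha$ is irrational;
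\item[(ii)] is near model complete and superstable, if $\alpha$ is rational and $\sum_{n\geq1}\ell(n)^m/n$ diverges for every $m\geq1$;
\item[(iii)] interprets arithmetic, if $\alpha$ is rational and this series converges for some $m$.
\end{enumerate}
\end{thm}

\noindent So the probabilities $|n|^{-2/3}$, which model the cubes, give a superstable theory. Dividing them by $\log|n|$ gives arithmetic, although there is no ordering in the language.

\medskip\noindent Stable expansions of $\zz$ have previously come from lacunary or multiplicatively structured sets \cite{Poi14,PS,Con18,Con19,LP,CL}. The first strictly stable ones were built in \cite{CEHJR} by coding structures on very sparse sequences. As far as we know, all of these predicates have $N^{o(1)}$ elements up to $N$, whereas $A_w$ has $N^{1-\alpha+o(1)}$.

\medskip\noindent The closest relative of Theorem \ref{random} is the zero-one law of Shelah and Spencer \cite{SS} for random graphs with edge probability $n^{-\alpha}$. For irrational $\alpha$, their almost sure theory is a stable Hrushovski construction \cite{Hru,BShi,BShe}. For rational $\alpha$ they code arithmetic, and corrections to such exponents are studied in \cite{LS}. We borrow the predimension method from these papers, in the form for coloured points used by Poizat \cite{Poi01}. The new feature in $\zz$ is that all scales are present at once. A pattern of predimension zero has a chance to occur at every scale, and the series in the theorem decides whether it occurs infinitely often. This is why rational exponents can be the tamest ones here.

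\medskip\noindent The method also applies inside the primes.

\begin{thm}\label{primes}
Suppose $1/2<\alpha<1$ and $S$ is $\Prm$ or $\Prm_2$. Let $w(n)=\min(1,|n|^{-\alpha}\log|n|)$ on $S$ and $w(n)=0$ elsewhere. Then almost surely the theory of $(\zz;A_w)$ is near model complete and stable, and it is superstable exactly when $\alpha$ is rational. If $\alpha$ is computable, the theory is almost surely decidable relative to $A_w$.
\end{thm}

\noindent No conjecture is assumed. When $\alpha>1/2$, the patterns that we need to realize have finite complexity, so the work of Green, Tao, and Ziegler can take the place of Dickson's conjecture. These sets retain much of the additive richness of the primes. For example, if $S=\Prm$ and $\alpha\leq2/3$, every odd integer is a sum of three elements of $A_w$; random thinning of the primes for such purposes goes back to Wirsing \cite{Wir}. For $\alpha\leq1/2$ our axioms would include the twin prime conjecture. In particular, we do not remove the hypothesis of \cite{KS} for the full set $\Prm$. The square-free integers present no such barrier.

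\begin{thm}\label{squarefree}
The conclusions of Theorem \ref{primes} hold for all $0<\alpha<1$ if $S$ is $\SF$ or $\zz\setminus\{0\}$, with $w(n)=|n|^{-\alpha}$ on $S$ and $w(n)=0$ elsewhere.
\end{thm}

\noindent Thus $\SF$ becomes stable after thinning by any power. Our last theorem shows that thinning by a power is necessary. It is a quantitative form, for $\zz$, of the density results in \cite{Con19,CPT}.

\begin{thm}\label{gap}
Suppose $X\subseteq\zz$ is definable in a stable expansion of $\zz$. Then there are a periodic set $Y$ and $\varepsilon>0$ such that $|(X\triangle Y)\cap I|\leq4|I|^{1-\varepsilon}$ for every finite interval $I$.
\end{thm}

\noindent By Theorem \ref{squarefree}, no uniform $\varepsilon$ is possible. The two results together show that the growth exponents of stable sets of density zero are exactly the numbers in $[0,1)$.

\medskip\noindent Section 2 contains the probability and the number theory. Section 3 treats definable sets, decidability, and the interpretation of arithmetic. Section 4 proves the stability results and Theorem \ref{gap}.

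\subsection*{Notation and conventions}
We fix $\alpha\in(0,1)$, let $p$ range over primes, and put $\|n\|=1+|n|$. The profinite completion of $\zz$ is $\hz$. Implied constants do not depend on the scale $N$ or on variables of summation. A box is a nonempty bounded open box with rational vertices. A measurable $\ell:[1,\infty)\to(0,\infty)$ is slowly varying if $\ell(ct)/\ell(t)\to1$ for all $c>0$. The convergence is then locally uniform in $c$, and $\ell(t)=t^{o(1)}$ \cite{BGT}. For a subspace $E\subseteq\qq^m$, $\supp E$ is the set of coordinates which do not vanish identically on $E$. We write $\GG$ for a monster model extending the structure under discussion.

\section{Genericity of the examples}

\noindent A {\bf $\zz$-group} is a torsion-free abelian group $H$ with a distinguished element $1\neq0$ such that $H/\zz$ is a $\qq$-vector space. Every model of $\mathrm{Th}(\zz)$ is a $\zz$-group. Each element of $H$ is congruent to a unique class modulo each $q\geq1$, which gives a {\bf residue map} $\rho:H\to\hz$. A {\bf subspace} of $H$ is the preimage of a subspace of $H/\zz$. For a subspace $D$, dimension and linear independence over $D$ are computed in $H/D$, and $D\la x\ra$ is the subspace generated by $D$ and $x$. An extension of $D$ is determined by a basis $(e_i)$ over $D$ and the residues $\rho(e_i)$, which can be prescribed freely. Indeed, it consists of the fractions $h/n$ with $h\in D\oplus\bigoplus_i\zz e_i$ and $\rho(h)\in n\hz$.

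\medskip\noindent Suppose $H$ also carries a unary predicate, whose elements we call {\bf points}. For subspaces $D\subseteq U$ with $\dim(U/D)$ finite, set
$$\delta(U/D)=\dim(U/D)-\alpha\cdot\#\{\text{points of }U\setminus D\}\in\rr\cup\{-\infty\}.$$
This is additive in towers. We call $D$ {\bf closed} in $H$, and write $D\leq H$, if $\delta(U/D)\geq0$ for all such $U$.

An integer matrix $Q$ with $m$ columns is {\bf rigid} if
$$\dim E<\alpha|\supp E|\quad\text{for every nonzero subspace }E\subseteq\ker Q\subseteq\qq^m.$$
We then call $Qs=b$ a rigid system. A {\bf solution} of it is a tuple $s$ of $m$ \emph{distinct points} satisfying the equations.

\begin{lem}\label{closed}
Let $D$ be a subspace of $H$.
\begin{enumerate}
\item[(i)] For each rigid $Q$ there is $\varepsilon_Q>0$, depending only on $Q$, with the following property. If $b$ is a tuple from $D$ and $s$ is a solution of $Qs=b$ not contained in $D$, then $\delta(D\la s\ra/D)\leq-\varepsilon_Q$.
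\item[(ii)] $D\leq H$ if and only if $D$ contains all solutions of all rigid systems $Qs=b$ with $b$ in $D$.
\end{enumerate}
\end{lem}
\begin{proof}
For $s\in H^m$, let $E_s\subseteq\qq^m$ be the set of images of $s$ under linear functionals $H/D\to\qq$. It has dimension $\dim(D\la s\ra/D)$ and support $\{j:s_j\notin D\}$. Moreover, $Qs$ lies in $D$ if and only if $E_s\subseteq\ker Q$. In the situation of (i) we therefore have $\delta(D\la s\ra/D)\leq\dim E_s-\alpha|\supp E_s|<0$, and the middle term takes only finitely many values. This proves (i) and the forward direction of (ii).

Suppose $D$ is not closed. Take $U$ of least dimension $d$ with $\delta(U/D)<0$, and distinct points $s_1,\ldots,s_m$ of $U\setminus D$ with $\alpha m>d$. By minimality they span $U$ over $D$. Choose $Q$ with kernel $E_s$, so that $Qs$ lies in $D$. A subspace $E\subseteq E_s$ of dimension $e\geq1$ is the annihilator of a subspace of $U$ of dimension $d-e$ over $D$. By minimality, the latter contains at most $(d-e)/\alpha$ of the $s_j$. Hence $\alpha|\supp E|>e$, and $Q$ is rigid.
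\end{proof}

\noindent It follows that $\leq$ is transitive and that intersections of closed subspaces are closed. We will check rigidity using the following observation. If $E_0\subseteq\qq^m$ has dimension $d$ and any $d$ coordinates are linearly independent on $E_0$, then
\begin{equation}\label{mds}
|\supp E|\geq m-d+\dim E\quad\text{for every nonzero subspace }E\subseteq E_0.
\end{equation}

\medskip\noindent A {\bf pattern} is a finite set $\Phi$ of nonconstant affine forms on some $\zz^d$, $d\geq1$, with integer coefficients. A {\bf solution} of $\Phi$ is a tuple $x$ such that the values $L(x)$, $L\in\Phi$, are distinct points. Write $\dot L$ for the linear part of $L$ and $V$ for the space of linear forms on $\qq^d$. For a subspace $W\subseteq V$, set
$$\delta_\Phi(W)=\dim W-\alpha\cdot\#\{L\in\Phi:\dot L\in W\},\qquad\delta(\Phi)=\delta_\Phi(V)=d-\alpha|\Phi|.$$
Until Proposition \ref{regular} we work in $(\zz;A_w)$ and assume only that
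\begin{enumerate}
\item[(R1)] $w(n)\leq|n|^{-\alpha+o(1)}$ as $|n|\to\infty$.
\end{enumerate}
Our upper bounds come from a discrete version of the power counting argument of Weinberg \cite{Wei}.

\begin{lem}\label{power}
Let $\Psi$ be a pattern on $\zz^d$, and let $g$ be a finite tuple of integer affine forms on $\zz^d$ whose linear parts span $W_g$. Suppose $\delta(\Psi)<\delta_\Psi(W)$ whenever $W_g\subseteq W\neq V$.
\begin{enumerate}
\item[(i)] If $g$ is empty, the expected number of solutions of $\Psi$ is finite.
\item[(ii)] If $\delta_\Psi(W)\geq0$ for all $W$, the expected number of solutions $z$ with $|g_i(z)|\leq N$ for all $i$ is at most $N^{\delta(\Psi)+o(1)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta>0$ be small. By (R1), the probability that $z$ is a solution is $\ll\prod_{L\in\Psi}\|L(z)\|^{-\alpha+\eta}$. The linear parts of the forms in $\Psi$ and $g$ span $V$, since otherwise their span $W$ would satisfy $\delta_\Psi(W)<\delta(\Psi)$.

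Given $z$, list these forms by increasing absolute value at $z$. Keep each form whose linear part is independent of the earlier ones. This yields forms $h_1,\ldots,h_d$. Put $t_0=1$ and $t_j=\|h_j(z)\|$, and let $W_j$ be the span of $\dot h_1,\ldots,\dot h_j$. Any listed form $L$ with $\dot L\notin W_{j-1}$ has $\|L(z)\|\geq t_j$. So if $n_j$ counts the $L\in\Psi$ with $\dot L\notin W_{j-1}$, then $\prod_{L\in\Psi}\|L(z)\|\geq\prod_j(t_j/t_{j-1})^{n_j}$. Therefore
$$\prod_{L\in\Psi}\|L(z)\|^{-\alpha+\eta}\leq\prod_{j=1}^dt_j^{-1-\eta}\cdot\prod_{j=1}^d\Big(\frac{t_j}{t_{j-1}}\Big)^{\sigma_j},$$
where
$$\sigma_j=(1+\eta)(d-j+1)-(\alpha-\eta)n_j=\delta(\Psi)-\delta_\Psi(W_{j-1})+O(\eta).$$
If $W_g\subseteq W_{j-1}$, then $\sigma_j<0$ for small $\eta$. In case (i) the last product is thus at most $1$. In case (ii), each remaining index $j$ has $t_j\leq N+1$ and $\sigma_j\leq\delta(\Psi)+O(\eta)$, so the last product is at most $(N+1)^{\delta(\Psi)+O(\eta)}$. Finally, there are finitely many possibilities for $(h_1,\ldots,h_d)$. For each of them $z\mapsto(h_j(z))_j$ is injective, so $\sum_z\prod_j\|h_j(z)\|^{-1-\eta}$ converges.
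\end{proof}

\begin{cor}\label{finite}
Almost surely every rigid system over $\zz$ has finitely many solutions in $(\zz;A_w)$, and consequently $\zz\leq\GG$.
\end{cor}
\begin{proof}
If $Qs=b$ has more than one integer solution, parametrize these by $s_j=L_j(z)$ with $z\in\zz^d$. We may assume that the $L_j$ are distinct. Let $\Psi$ consist of the nonconstant ones. Rigidity, applied to the annihilator of a subspace $W\neq V$, says that $\delta(\Psi)<\delta_\Psi(W)$. Now apply Lemma \ref{power}(i) to the countably many systems, and then Lemma \ref{closed}(ii).
\end{proof}

\noindent We turn to existence. A pattern $\Phi$ is {\bf primitive} if $\delta(\Phi)\geq0$ and $\delta_\Phi(W)>0$ for all $W\neq0,V$. This depends only on the tuple of linear parts. A box $\Omega$ is {\bf suitable} for $\Phi$ if its closure misses the coordinate hyperplanes, the kernels of the $\dot L$, and the kernels of the nonzero differences $\dot L-\dot L'$. For large $N$ and $x\in N\Omega$, the values $L(x)$ are then distinct and of size $\asymp N$. So the expected number of solutions in $N\Omega$ is
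$$\mu(N)=\sum_{x\in N\Omega\cap\zz^d}\ \prod_{L\in\Phi}w(L(x)).$$
We call $\Phi$ {\bf abundant} if $\mu(N)\geq N^{\delta(\Phi)-o(1)}$ and $\sum_k\mu(2^k)=\infty$ for every suitable box. A solution $x$ of $\Phi$ in $\GG$ is {\bf generic} if it is linearly independent over $\zz$, the subspace $\zz\la x\ra$ is closed, and the only points of $\zz\la x\ra\setminus\zz$ are the values $L(x)$.

\begin{lem}\label{generic}
A primitive abundant pattern $\Phi$ almost surely has a generic solution in $\GG$. Suppose moreover that $\delta(\Phi)>0$, and that $\theta(x)$ is a formula such that, for every suitable box, the expected number of solutions in $N\Omega$ failing $\theta$ is $o(\mu(N))$. Then almost surely some generic solution satisfies $\theta$.
\end{lem}
\begin{proof}
Call $(\Psi,g)$ an \emph{obstruction} if it satisfies the hypotheses of Lemma \ref{power}(ii), $g$ has the same length as $x$, and $\delta(\Psi)<\delta(\Phi)$. Let $\Sigma(x)$ be the countable partial type saying that $x$ is a solution of $\Phi$, is linearly independent over $\zz$, and is not of the form $g(z)$ with $z$ a solution of $\Psi$, for any obstruction $(\Psi,g)$.

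We claim that if $\zz\leq\GG$, every realization $x$ of $\Sigma$ is generic. Otherwise there is a finite-dimensional $U\supseteq\zz\la x\ra$ with $\delta(U/\zz)<\delta(\Phi)$. Take one of least dimension. It has finitely many nonstandard points. Together with $1$ and $x$, they lie in a group $\zz\oplus\bigoplus_i\zz z_i$ where $z$ is a basis of $U$ over $\zz$. Write these points as the values at $z$ of a pattern $\Psi$, and write $x=g(z)$. The numbers $\delta_\Psi(W)$ are the numbers $\delta(U'/\zz)$ for subspaces $U'\subseteq U$. They are nonnegative, and by minimality they are at least $\delta(\Phi)>\delta(\Psi)$ when $W_g\subseteq W\neq V$. So $(\Psi,g)$ is an obstruction, a contradiction.

It remains to show that each finite $\Sigma_0\subseteq\Sigma$ is almost surely satisfiable in $\zz$. Choose a suitable box whose closure also misses the kernels of the linear forms in the independence conditions of $\Sigma_0$. For large $N$ these conditions hold throughout $N\Omega$. Let $X_N$ count the solutions of $\Phi$ in $N\Omega$, and write $\mu=\mu(N)$.

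Only pairs $x,x'$ sharing a value contribute to the variance of $X_N$. Fix the nonempty set $J$ of $L\in\Phi$ for which $L(x)$ is a value of $\Phi$ at $x'$, and fix the matching of forms. Let $k$ be the rank of the linear parts in $J$. Given $x'$, there are $O(N^{d-k})$ choices of $x$. So these pairs contribute at most
$$\mu\cdot N^{d-k-\alpha|\Phi\setminus J|+o(1)}=\mu\cdot N^{\delta(\Phi)-(k-\alpha|J|)+o(1)}.$$
By primitivity $k-\alpha|J|>0$, unless $J=\Phi$ and $k=d$. In that case the contribution is $O(\mu)$. Hence, for some $\varepsilon>0$,
$$\Var X_N\ll\mu\,(1+N^{\delta(\Phi)-\varepsilon}).$$

Suppose $\delta(\Phi)>0$. Then $\Var X_N=o(\mu^2)$, so $X_N\geq\mu/2$ with probability tending to $1$. By Lemma \ref{power}(ii), the expected number of $x\in N\Omega$ excluded by one of the obstructions in $\Sigma_0$ is $o(\mu)$. The same bound holds for solutions failing $\theta$. By Markov's inequality, $\Sigma_0\cup\{\theta\}$ is satisfied in $N\Omega$ with probability tending to $1$.

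Suppose $\delta(\Phi)=0$. Then there are no obstructions. By Cauchy--Schwarz, $X_N>0$ with probability at least $\mu^2/\mathbb{E}X_N^2\gg\min(1,\mu)$. For a large fixed $r$, the events $X_{2^k}>0$ with $k$ large and in one class modulo $r$ depend on disjoint sets of integers. For some class their probabilities have divergent sum. By Borel--Cantelli, almost surely infinitely many of them occur.
\end{proof}

\noindent We call $w$ {\bf regular} if it satisfies (R1) and there is a nonempty closed set $C\subseteq\hz$ with the following two properties.
\begin{enumerate}
\item[(R2)] A residue class disjoint from $C$ contains only finitely many integers $n$ with $w(n)>0$.
\item[(R3)] Suppose $M=(M_1,\ldots,M_m)$ is the tuple of linear parts of a primitive pattern. Then there is $q\geq1$ such that $\{M_1+a_1,\ldots,M_m+a_m\}$ is abundant for every admissible $a\in\zz^m$. Here $a$ is {\bf admissible} if the forms $M_i+a_i$ are distinct and some $x\in\zz^d$ has $M_i(x)+a_i\in C+q\hz$ for all $i$.
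\end{enumerate}
Admissibility consists of inequations and a congruence condition modulo $q$, so it is a first-order property of $a$. To verify (R3) for the primes we use the following case of the main theorem of \cite{GT10}, which was made unconditional in \cite{GT12,GTZ}.

\begin{fact}\label{gtz}
Let $L_1,\ldots,L_m$ be nonconstant integer affine forms on $\zz^d$ whose linear parts are pairwise non-proportional and do not vanish on the closure of the box $\Omega$. Suppose that for each $p$ there is $x$ such that $p$ divides no $L_i(x)$. Then for large $N$, the number of $x\in N\Omega\cap\zz^d$ with all $L_i(x)\in\Prm$ is $\gg N^d/(\log N)^m$.
\end{fact}

\begin{prop}\label{regular}
The functions $w$ in Theorems \ref{random}(i,ii), \ref{primes}, and \ref{squarefree} are regular.
\end{prop}
\begin{proof}
Condition (R1) is clear. For Theorem \ref{random}, and for $S=\zz\setminus\{0\}$, take $C=\hz$ and $q=1$. We have $\mu(N)\asymp N^{\delta(\Phi)}\ell(N)^m$, which suffices if $\delta(\Phi)>0$. If $\delta(\Phi)=0$, then $\alpha$ is rational, and $\sum_k\ell(2^k)^m$ diverges because $\sum_n\ell(n)^m/n$ does.

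For $S=\SF$, $\Prm$, $\Prm_2$, let $C$ be the set of $\xi\in\hz$ satisfying, respectively,
$$v_p(\xi)\leq1\text{ for all }p,\qquad v_p(\xi)=0\text{ for all }p,\qquad\sum_pv_p(\xi)\leq1.$$
These sets are closed, and a class disjoint from $C$ contains at most two elements of $S$. This gives (R2). Given $M$, let $K$ exceed $m$ and the absolute values of all entries and $2\times2$ minors of its coefficient matrix. Put $q=\prod_{p\leq K}p^2$. Let $a$ be admissible, as witnessed by $x_0$, and put $L_i=M_i+a_i$. We count the $x\in N\Omega$ with all $L_i(x)\in S$. It suffices to find $\gg N^d$ of them for $\SF$ and $\gg N^d/(\log N)^m$ in the other cases, since then $\mu(N)\gg N^{\delta(\Phi)}$.

For $\SF$ we use the usual sieve, as in \cite{Mir}. For $p>K$ each $L_i$ is equidistributed modulo $p^2$. So for any fixed $R$, the $x$ such that no $L_i(x)$ is divisible by $p^2$ with $p\leq R$ have density at least $q^{-d}\prod_{p>K}(1-m/p^2)>0$. The number of $x\in N\Omega$ with $p^2\mid L_i(x)$ for some $i$ and some $p>R$ is
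$$\ll\sum_{R<p\ll\sqrt N}N^{d-1}(N/p^2+1)\ll N^d/R+N^{d-1/2}.$$
Taking $R$ large gives the claim.

Now let $\alpha>1/2$. For a line $W\subseteq V$, primitivity gives $\delta_\Phi(W)\geq0$, so $W$ contains at most one $M_i$. Thus the $M_i$ are pairwise non-proportional. For $S=\Prm$, the tuple $x_0$ verifies the local hypothesis of Fact \ref{gtz} at $p\leq K$. For $p>K$ it holds because each $L_i$ is nonconstant modulo $p$ and $p>m$. So Fact \ref{gtz} applies.

For $S=\Prm_2$, each $L_i(x_0)$ is divisible by at most one prime $p\leq K$, and not by its square. Call this prime $r_i$ if it exists. For the other indices choose distinct primes $r_i>K$. The $M_j$ remain pairwise non-proportional modulo such an $r_i$, and $r_i>m$. Hence there is a class of $x$ modulo $r_i^2$ on which $r_i$ divides $L_i$ exactly once and divides no other $L_j$. Restrict $x$ to these classes and to the class of $x_0$ modulo $q$. On the resulting progression the $L_i/r_i$ are integer affine forms satisfying the hypotheses of Fact \ref{gtz}, which gives the required count.
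\end{proof}

\begin{rem}
For $S=\Prm$, $1/2<\alpha\leq2/3$, and odd $n$, the pattern $\{x_1,x_2,n-x_1-x_2\}$ is primitive and admissible. So it almost surely has solutions, as claimed in the introduction. The pattern $\{x,x+2\}$ is primitive exactly when $\alpha\leq1/2$.
\end{rem}

\section{Logical Tameness}

\noindent Until the proof of Theorem \ref{random}(iii), assume that $w$ is regular. Fix an outcome $A$ of $A_w$, contained in the support of $w$, for which Corollary \ref{finite} holds and all primitive abundant patterns have generic solutions. Almost every outcome is of this kind.

Let $\cK$ be the class of $\zz$-groups $H$ with a predicate such that $H$ extends $(\zz;A)$, $\zz\leq H$, and all nonstandard points of $H$ have residues in $C$. This class is axiomatized by a theory $T_0$, true in $(\zz;A)$. Besides the axioms for $\zz$-groups and the diagram of $(\zz;A)$, the theory $T_0$ lists the solutions of each rigid system over $\zz$ and the points in each residue class disjoint from $C$. These lists are finite by Corollary \ref{finite} and (R2).

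\begin{lem}\label{algebraic}
If $H\in\cK$, every rigid system $Qs=b$ with $b$ in $H$ has finitely many solutions in $H$. In particular, elementary substructures of $H$ are closed.
\end{lem}
\begin{proof}
Start from $\zz\la b\ra$ and adjoin solutions one at a time. By Lemma \ref{closed}(i), each solution outside the current subspace lowers $\delta(\cdot/\zz)$ by at least $\varepsilon_Q$. Since $\zz\leq H$, all solutions lie in one finite-dimensional subspace, and this subspace has finitely many nonstandard points.

If there were infinitely many solutions, infinitely many would have their standard entries in the same set $J$ of positions and would agree outside $J$. Their $J$-parts would solve a single system over $\zz$ whose matrix consists of the columns of $Q$ indexed by $J$. This matrix is rigid, a contradiction. The last statement now follows from Lemma \ref{closed}(ii).
\end{proof}

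\noindent For $M$ as in (R3), let $T_M$ be the following conditions on new constants $a,x$ and new unary predicates $B_0,B_1$:
\begin{enumerate}
\item $B_0\subseteq B_1$ are subspaces, and $B_1$ is closed;
\item $a$ lies in $B_0$, and $x$ lies in $B_1$ and is linearly independent over $B_0$;
\item the points of $B_1\setminus B_0$ are exactly the elements $M_i(x)+a_i$.
\end{enumerate}
They are first-order by Lemma \ref{closed}(ii). For admissible $a\in\zz^m$, a generic solution $x$ of $\{M_i+a_i\}$ expands $\GG$ to a model of $T_M$ with $B_0=\zz$ and $B_1=\zz\la x\ra$. Every finite part of a type is realized in $\zz$, so compactness gives:
\begin{enumerate}
\item[$(*)$] If $D\subseteq\GG$ is small and $a\in D^m$ is admissible, then $T_M$ is consistent with $\tp(D)$ and the statement $D\subseteq B_0$.
\end{enumerate}

\begin{prop}\label{embed}
Suppose $D\leq\GG$ and $D\leq H\in\cK$, with $H$ small. Then $H$ embeds into $\GG$ over $D$ with closed image.
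\end{prop}
\begin{proof}
We first show that it suffices to find, for each finite $X\subseteq H$, a subgroup $\Gamma\supseteq D\cup X$ of $H$ and an injective homomorphism $f:\Gamma\to\GG$ fixing $D$ such that
\begin{enumerate}
\item[$(\dagger)$] the subspace $F$ generated by $f(\Gamma)$ is closed, and the points of $F$ are exactly the images of the points of $\Gamma$.
\end{enumerate}
Consider the quantifier-free diagram of $H$ over $D$, in variables $(v_h)_{h\in H}$. For each rigid system $Qs=b$ over $H$, add the formula saying that every solution of $Qs=v_b$ is $v_{s'}$ for one of the finitely many solutions $s'$ in $H$. A finite part of this type is satisfied by $f$, provided $X$ contains all the elements mentioned. Indeed, a solution of $Qs=f(b)$ lies in $F$, so it equals $f(s')$ for a tuple $s'$ of points, and $Qs'=b$ by injectivity. A realization of the whole type is an embedding. Its image is a $\zz$-group, hence a subspace, and it is closed by Lemma \ref{closed}(ii).

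Suppose now that $d=\dim(H/D)$ is finite and positive, and that $\delta(U/D)>0$ whenever $D\subsetneq U\subsetneq H$. Choose a basis $e$ of $H$ over $D$ such that $\Gamma=D\oplus\zz e_1\oplus\cdots\oplus\zz e_d$ contains $X$ and the finitely many points of $H\setminus D$. Write these points as $M_i(e)+a_i$ with $a_i\in D$. Then $M$ is the tuple of linear parts of a primitive pattern. The tuple $a$ is admissible, because the points are distinct and have residues in $C$. By $(*)$, there is a small $G\prec\GG$ containing $D$ which expands to a model of $T_M$ with $D\subseteq B_0$. Define $f$ by $e\mapsto x$, so that $F=D\la x\ra$.

Since $F\cap B_0=D$, the points of $F\setminus D$ are exactly the $M_i(x)+a_i$. If $F\subseteq U\subseteq B_1$ and $\dim(U/F)$ is finite, the points of $U\setminus F$ lie in $(U\cap B_0)\setminus D$. Moreover $(U\cap B_0)/D$ embeds into $U/F$. Hence
$$\delta(U/F)\geq\delta\big((U\cap B_0)/D\big)\geq0.$$
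So $F\leq B_1\leq G\leq\GG$. This proves $(\dagger)$, and with it the proposition in this case.

For general $H$ of finite dimension over $D$ we use induction. If the previous case does not apply and $H\neq D$, there is $D\subsetneq U\subsetneq H$ with $\delta(U/D)=0$. Then $D\leq U\leq H$, so we embed first $U$ over $D$ and then $H$ over $U$. For arbitrary $H$, the finite-dimensional case gives $(\dagger)$ with $\Gamma=D\la X\ra$.
\end{proof}

\begin{cor}\label{types}
Every isomorphism between small closed subspaces of $\GG$ is elementary.
\end{cor}
\begin{proof}
These isomorphisms form a back-and-forth system. To extend one with domain $D$ to an element $c$, apply Proposition \ref{embed} to a small $H\prec\GG$ containing $D$ and $c$, identifying $D$ with its image. The subspace $H$ is closed by Lemma \ref{algebraic}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{random}(i,ii), \ref{primes}, and \ref{squarefree}, part 1]
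By Proposition \ref{regular}, the results above apply. For near model completeness it suffices, by compactness, to show that tuples $c,c'$ satisfying the same existential formulas have the same type. Let $\cl(c)$ be the smallest closed subspace containing $c$. It is countable by Lemma \ref{algebraic}. Saturation gives an embedding $f:\cl(c)\to\GG$ with $f(c)=c'$. Embeddings send solutions to solutions, so $f^{-1}(\cl(c'))$ is closed, and $f$ maps into $\cl(c')$. Likewise we get $f':\cl(c')\to\cl(c)$ with $f'(c')=c$.

If a power of $f'f$ fixes $b$, it permutes the finitely many solutions of each rigid system $Qs=b$. So the periodic elements of $f'f$ form a closed subspace containing $c$, which must be all of $\cl(c)$. Hence $f'$ is onto, and Corollary \ref{types} applies.

Now let $\alpha$ be computable and $w$ be as in Theorem \ref{primes} or \ref{squarefree}. The rigid systems over $\zz$ can be listed effectively, and the proof of Lemma \ref{power}(i) gives computable tail bounds. So we can compute $R_i$ such that, with probability at least $1-2^{-i}$, all solutions of the $i$-th system have entries bounded by $R_i$. By Borel--Cantelli we may assume that this holds for all but finitely many $i$. Then $T_0$ is computable from $A$.

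Extend $T_0$ to a theory $T_1$ as follows. Suppose $\psi(a,y)$ is a formula of the original language and $T_0\cup T_M$ proves that $\psi(a,y)$ holds for all $y$ in $B_0$. Then add the axiom that $\psi(a,y)$ holds for all admissible $a$ and all $y$. The theory $T_1$ is computably enumerable in $A$. It holds in $(\zz;A)$, because of the models of $T_M$ with $B_0=\zz$ given above. By compactness, $(*)$ holds in every model of $T_1$. The proof of Proposition \ref{embed} used only $T_0$ and $(*)$, so it applies to monster models of any completion of $T_1$. A back-and-forth starting from $\zz$ shows that $T_1$ is complete, hence decidable relative to $A$.
\end{proof}

\noindent When the series in Theorem \ref{random} converges, some systems of predimension zero have finite solution sets of unbounded size. Following the idea of \cite{SS}, we use these sets to count.

\begin{proof}[Proof of Theorem \ref{random}(iii)]
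The series $\sum_k\ell(2^k)^m$ converges for all large $m$. Write $\alpha=d/m$ with such an $m$. A \emph{$u$-progression} is a tuple $s$ of $m$ distinct points whose $d$-th differences all equal $u$. The tuples with these differences are those of the form
\begin{equation}\label{prog}
s_j=u\binom jd+\sum_{i<d}y_i\binom ji\qquad(1\leq j\leq m).
\end{equation}
Let $E_0\subseteq\qq^m$ be the space of polynomial sequences of degree less than $d$. It satisfies \eqref{mds}. Let $Z(u)$ be the set of sums $s_1+\cdots+s_m$ of $u$-progressions. This is a definable family.

We first show that the expected number $\kappa(u)$ of $u$-progressions in $\zz$ is finite and tends to $0$ as $|u|\to\infty$. Group the tuples according to the integers $k_j$ with $2^{k_j}\leq\|s_j\|<2^{k_j+1}$, and let $k_{(1)}\leq\cdots\leq k_{(m)}$ be these integers in order. Given $u$, any $d$ entries determine the tuple. So a group contributes
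$$\ll2^{k_{(1)}+\cdots+k_{(d)}}\prod_j2^{-\alpha k_j}\ell(2^{k_j})\leq2^{-\beta(k_{(m)}-k_{(1)})}\sum_j\ell(2^{k_j})^m,$$
where $\beta=\min(\alpha,1-\alpha)$. Here we used $\alpha m=d$. The right side is summable over all $(k_j)$ and does not depend on $u$. Only groups with $2^{k_{(m)}}\gg|u|$ occur, so the assertion follows. In particular, almost surely $Z(u)$ is finite for all $u\in\zz$.

\smallskip\noindent\emph{Claim.} Almost surely, for every finite $X\subseteq\zz$ and $t:X\to\nn$, there is $c\in\GG$ such that for each $n\in X$ the set $Z(c+n)$ consists of exactly $t(n)$ elements, linearly independent over $\zz$.

\smallskip Form a pattern $\Phi$ with a variable $c$ and, for each $n\in X$, $t(n)$ \emph{blocks} of forms. A block consists of the $m$ forms \eqref{prog} with $u=c+n$, and has its own variables $y_0,\ldots,y_{d-1}$. Suppose a nonempty set of forms meets each block $B$ in $k_B$ elements. Its linear parts have rank $\sum_B\min(k_B,d)$, plus $1$ if some $k_B>d$. This exceeds $\alpha\sum_Bk_B$. So $\Phi$ is primitive with $\delta(\Phi)=1$, and it is abundant since $\mu(N)\asymp N\ell(N)^{|\Phi|}$.

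Let $\theta(x)$ say that, for each $n\in X$, every $(c+n)$-progression has an entry among the values of $\Phi$ at $x$. The occurrence of a progression avoiding these values is independent of $x$ being a solution. Also $|c|\asymp N$ on $N\Omega$, and $\kappa(u)\to0$. So the expected number of solutions failing $\theta$ is $o(\mu(N))$. By Lemma \ref{generic} there is a generic solution $x$ satisfying $\theta$.

Let $s$ be a $(c+n)$-progression in $\GG$. By $\theta$, some entry $s_j$ belongs to a block $B$. The system obtained by fixing this entry is rigid: a nonzero subspace of $E_0$ on which the $j$-th coordinate vanishes has dimension $e<d$, and $\alpha(m-d+e)=e+(1-\alpha)(d-e)>e$. Hence $s$ lies in $\zz\la x\ra$, and each entry is either standard or a value of $\Phi$.

Let $J$ be the set of positions of entries from $B$. The coefficient vectors in $s$ of the variables $y_i$ of $B$ lie in $E_0$. They are supported on $J$ and span a space of dimension $\min(|J|,d)$. By \eqref{mds}, $|J|\geq m-d+\min(|J|,d)$, which forces $|J|=m$. So $s$ is a rearrangement of $B$. If $B$ belongs to $n'\in X$, taking a $d$-th difference shows that $c+n$ is a multiple of $c+n'$ by an integer, so $n=n'$. Thus $Z(c+n)$ consists of the sums of the blocks belonging to $n$. Each sum involves its own variable $y_0$, and the claim follows.

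\smallskip Transferring the claim to $\zz$ gives two facts.
\begin{enumerate}
\item[(a)] For finite $Y\subseteq X\subseteq\zz$ there is $c\in\zz$ with $Y=\{n\in X:Z(c+n)\neq\emptyset\}$.
\item[(b)] For all $t$ and $R$ there is $u\in\zz$ such that $Z(u)$ has $t$ elements, all at distance greater than $R$ from $0$ and from each other.
\end{enumerate}
Two finite sets $X,X'\subseteq\zz$ have the same size if and only if there are $u,c,c'$ such that
$$\{(n,v)\in X\times Z(u):Z(c+n+v)\neq\emptyset\}$$
is a bijection from $X$ to $Z(u)$, and likewise for $X'$ and $c'$. For the nontrivial direction, use (b) to make addition injective on $X\times Z(u)$ and on $X'\times Z(u)$, and then use (a). So equality of size is definable between members of any definable families of finite sets.

The map $u\mapsto|Z(u)|$ onto $\nn$ therefore has a definable kernel. The sum of two sizes is the size of $Z(u)\cup Z(u')$ for disjoint representatives. Their product is the size of $Z(u)+Z(u')$ for representatives with addition injective on $Z(u)\times Z(u')$. Such representatives exist by (b). This interprets $(\nn;+,\times)$.
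\end{proof}

\section{Combinatorial Tameness}

\begin{proof}[Proof of Theorems \ref{random}(i,ii), \ref{primes}, and \ref{squarefree}, part 2]
We keep the setting from the start of Section 3 and count types over a small model $G\prec\GG$. Recall that $G\leq\GG$. Given $c\in\GG$, put $U_0=G\la c\ra$. For $n\geq1$, consider the subspaces containing $U_{n-1}$ which are finite-dimensional over $G$. Choose $U_n$ among them with $\delta(U_n/G)$ within $1/n$ of the infimum, which is nonnegative. Then $\delta(U/U_n)\geq-1/n$ for all finite-dimensional extensions $U$ of $U_n$. By Lemma \ref{closed}(i), $U_n$ contains all solutions of a rigid system $Qs=b$ as soon as it contains $b$ and $1/n<\varepsilon_Q$. Hence $B=\bigcup_nU_n$ is closed.

The subspace $B$ has countable dimension over $G$ and countably many points outside $G$. By Corollary \ref{types}, $\tp(c/G)$ is determined by the residues of a basis of $B$ over $G$, together with the expressions of $c$ and of these points in terms of the basis and $G$. So there are at most $|G|^{\aleph_0}$ types, and the theory is stable. If $\alpha$ is rational, the values of $\delta$ are discrete and the first infimum is attained. We can then take $B$ of finite dimension over $G$, with finitely many new points. This leaves at most $|G|+2^{\aleph_0}$ types, so the theory is superstable.

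Suppose $\alpha$ is irrational. For $n\geq1$ choose positive integers $d_n,m_n$ with $0<\alpha m_n-d_n<2^{-n}$. Fix $\gamma\in C$ and an infinite cardinal $\lambda$. Let $D$ be the $\zz$-group with no nonstandard points and with basis $a_{n,\beta,j}$, for $n\geq1$, $\beta<\lambda$, and $1\leq j\leq m_n$, all of residue $\gamma$. By Proposition \ref{embed} we may assume $D\leq\GG$. For each sequence $f=(f(n))_{n\geq1}$ in $\lambda$, extend $D$ to $H_f$ by new basis elements $x$ and $y_{n,i}$ ($1\leq i\leq d_n$) of residue $0$. Declare the new points to be
$$a_{n,f(n),j}+x+\sum_{i=1}^{d_n}j^iy_{n,i}\qquad(n\geq1,\ 1\leq j\leq m_n).$$
Consider finitely many new points, $k_n$ of them with first index $n$. By Vandermonde's determinant, their dimension over $D$ is $\sum_nk_n$ if $k_n\leq d_n$ for all $n$, and $1+\sum_n\min(k_n,d_n)$ otherwise. Since $\alpha k_n\leq\min(k_n,d_n)+2^{-n}$, this dimension is at least $\alpha\sum_nk_n$. So $D\leq H_f$ and $H_f\in\cK$. By Proposition \ref{embed} we may assume $H_f\leq\GG$.

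Let $Q_n$ be an integer matrix whose kernel is spanned by the vectors $(j^i)_{j\leq m_n}$ for $1\leq i\leq d_n$. It is rigid by \eqref{mds}, since $\alpha(m_n-d_n+e)>d_n-\alpha(d_n-e)\geq e$ for $e\leq d_n$. Consider the system
$$Q_ns=Q_n\big(a_{n,\beta,j}+x\big)_{j\leq m_n}.$$
It has a solution if $\beta=f(n)$. If $\beta\neq f(n)$, a solution would lie in $H_f$. This is impossible, because $Q_n\neq0$ and no point of $H_f$ involves the basis elements $a_{n,\beta,j}$. Hence $\tp(x/D)$ determines $f$. There are thus $\lambda^{\aleph_0}$ types over a set of size $\lambda$ for every infinite $\lambda$, and the theory is not superstable.
\end{proof}

\noindent For Theorem \ref{gap} we use the following standard facts about a stable group \cite{Pil,Wag}.
\begin{enumerate}
\item[(S1)] A definable set differs by a non-generic set from a union of cosets of a definable subgroup of finite index.
\item[(S2)] Intersections of uniformly definable subgroups satisfy the descending chain condition.
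\item[(S3)] The stabilizer of a global type is an intersection of definable subgroups. The type is generic if all of these have finite index.
\item[(S4)] Forking is detected by local ranks which are invariant under translation.
\end{enumerate}
The argument about idempotent types below is well known; compare \cite{New}.

\begin{proof}[Proof of Theorem \ref{gap}]
By (S1) there is a periodic $Y$ such that $B=X\triangle Y$ is not generic. By (S2), the nonzero members of a definable family of subgroups of $\zz$ have bounded index. Hence every nonzero definable subgroup of $\GG$ has finite index.

A \emph{$k$-cube} is a set $\{a+\sum_{i\in J}h_i:J\subseteq\{1,\ldots,k\}\}$ with all $h_i>0$. We claim that for some $k$ the set $B$ contains no $k$-cube. Otherwise compactness gives a model $G$ and $a,h_1,h_2,\ldots\in G$ such that every nonempty finite sum $h$ of the $h_i$ satisfies $h\neq0$ and $a+h\in B$. The set of these sums belongs to an idempotent ultrafilter on $(G;+)$ \cite[Lemma 5.11]{HS}. Let $\pi$ be its type over $G$, so $\pi$ contains $x\neq0$ and $a+x\in B$.

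Let $c$ realize $\pi$, and let $b$ realize the type of the ultrafilter over $Gc$. The latter is finitely satisfiable in $G$, so it is the nonforking extension of $\pi$. By idempotence, $b+c$ realizes $\pi$. By (S4), $\tp(b+c/Gc)$ has the same local ranks as $\tp(b/Gc)$, hence as $\pi$. So it too is the nonforking extension of $\pi$. It follows that $c\neq0$ stabilizes the global nonforking extension of $\pi$. By (S3), $\pi$ is generic. Then $B$ is generic, a contradiction.

We finish with Szemer\'edi's cube argument. Let $|I|=N$ and suppose that $B_0=B\cap I$ has more than $4N^{1-2^{-k}}$ elements. If $B_i\subseteq I$ has at least two elements, counting differences gives $h_{i+1}>0$ such that $B_{i+1}=B_i\cap(B_i-h_{i+1})$ has at least $|B_i|^2/(4N)$ elements. By induction, $|B_i|/(4N)>N^{-2^{i-k}}\geq1/N$ for $i\leq k$. So $B_k$ is nonempty, and $B$ contains a $k$-cube. This contradiction proves the theorem with $\varepsilon=2^{-k}$.
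\end{proof}

\section{Further questions}

\noindent Our sets are unbounded in both directions. For stable $A\subseteq\nn$, all iterated sumsets have Banach density zero \cite{Con19}. Must such a set have only $N^{o(1)}$ elements up to $N$? By the proof of Theorem \ref{gap}, it would suffice to show that whenever this bound fails, a fixed iterated sumset of $A$ contains $k$-cubes for all $k$.

Theorem \ref{primes} stops just short of $N^{1/2}$ primes up to $N$. Can one show unconditionally that some larger set of primes gives a stable or simple expansion, perhaps with the help of the known results on bounded gaps? It would also be good to have an arithmetically defined set with the same behaviour as our random ones. The obstacle there is Corollary \ref{finite}, which becomes a finiteness statement about Diophantine systems.

Finally, we have not described the imaginaries and the definable groups of these theories, or computed the $U$-rank when $\alpha$ is rational.

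\end{document}
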